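# A lower bound on gravitational waves from sudden dark matter freeze-out

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a lower bound on the gravitational wave background from a first order phase transition that gives dark matter its mass and fixes its abundance. The main step is an upper bound on the inverse duration $\beta/H$, which depends on the particles that become massive but not on the parameters of the scalar potential. For example, consider a vector triplet whose mass equals the scalar expectation value and exceeds 100 GeV. Every stable, symmetric, renormalizable one-loop potential then gives $\beta/H<1900$ and $\alpha>15$, and for prompt reheating a peak amplitude $\Omega_{\rm GW}h^2>1.8\times10^{-13}$. We also find how flat the potential must be for bubble filtering to work, and give a sufficiently flat model whose signal is bounded on both sides.

## 1 Introduction

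It is not known how dark matter (DM) was produced. In the standard picture its mass is constant, and its abundance is fixed gradually as annihilation falls behind the expansion. If the mass instead comes from a scalar that undergoes a first order phase transition (FOPT), the abundance can be fixed at once. The bubble walls may reflect most of the DM, which then annihilates outside the bubbles [1, 2]. Alternatively, the entropy released after supercooling may dilute it [3].

Marfatia and Tseng [4] showed, with benchmark points in two models, that both mechanisms can produce detectable gravitational waves (GWs). The supercooled case was also studied in Refs. [5, 6]. For filtering, later work added hydrodynamic heating [7, 8] and a computed wall velocity [9]. These studies show that the signal can be large, but not that it must be. The amplitude scales as $(H/\beta)^2$, where $1/\beta$ is the duration of the transition, and $\beta/H$ has been computed one potential at a time. In addition, the filtering benchmarks of Refs. [4, 7, 9] use a high-temperature polynomial potential, although the DM mass inside the bubbles is more than twenty times the temperature.

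Some more general results are known. There are expansions of the transition parameters for classically scale-invariant theories [10], and high-temperature approximations for their deformations [11]. Numerical work on thermal inflation finds $\beta/H\sim10^3$ [12]. The duration has been bounded in a holographic model [13], and the GW amplitude has been bounded from above [14]. We are not aware of a general bound from below.

In this paper we derive such a bound, without a high-temperature expansion. We obtain three results.

1. If the scalar self-interaction is attractive or negligible on the scale of the critical bubble, $\beta/H$ cannot exceed a number $\mathcal B$ given in Eq. (3.12). This number is independent of the zero-temperature potential.
2. For any potential, nucleation limits how well a wall can filter; see Eqs. (4.4) and (4.5). For the Mexican hat potential this difficulty was noticed, as an order-of-magnitude estimate, by Chway, Jung and Shin [2].
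3. For renormalizable potentials the two results combine into a floor on the GW spectrum, given in Eq. (5.3) and Table 2.

We assume a single scalar with a one-loop effective potential, and thermal nucleation of bubbles. For the walls we use the DM flux and pressure of Ref. [2], as in Ref. [4]. To obtain today's spectrum we assume prompt reheating, followed by radiation domination. The first result needs only the first of these assumptions.

Section 2 bounds the relic abundance, and section 3 derives the bound on $\beta/H$. Section 4 treats the force balance on the wall, and section 5 the GW spectrum. We apply the results to two models in section 6 and conclude in section 7.

## 2 Bubble filtering

The DM particle $\chi$ has mass $y\eta$ in a background scalar field $\eta$. In the true vacuum $\eta=v_\eta$ and $m_\chi=yv_\eta$. Bubbles form at a temperature $T_n\ll m_\chi$. The strength of the transition is
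$$\alpha=\frac{\Delta V}{\rho_{\rm rad}}\,,\qquad \rho_{\rm rad}=\frac{\pi^2}{30}g_\star T_n^4\,,$$
where $\Delta V$ is the depth of the zero-temperature potential.

In the wall frame, let the plasma arrive with temperature $T_+$, velocity $v_+$ and Lorentz factor $\gamma_+$. For a detonation, $T_+=T_n$ and $v_+$ is the wall velocity $v_w$. For deflagrations and hybrids, $T_+>T_n$. With Boltzmann statistics, the transmitted flux is [2]
$$J=\frac{g_{\rm DM}T_+^3\,(1+x)e^{-x}}{4\pi^2\gamma_+^3(1-v_+)^2}\,,\qquad x\equiv\frac{m_\chi}{\gamma_+(1+v_+)T_+}\,.\tag{2.1}$$
Here $g_{\rm DM}$ counts all DM states, including antiparticles. We call $x$ the filtering exponent.

The entropy flux into the wall is $(2\pi^2/45)g_\star T_+^3\gamma_+v_+$. The number of transmitted particles per unit of incident entropy is therefore
$$\frac{45g_{\rm DM}}{2\pi^4g_\star}\,\frac{(1+v_+)^2}{4v_+}\,(1+x)e^{-x}\,,$$
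and the middle factor is at least one. All the plasma must cross a wall, so the incident entropy is at least the initial entropy. By energy conservation, the final entropy is at most $(1+\alpha)^{3/4}$ times the initial entropy.

In sudden freeze-out there is no later annihilation. For any mode of expansion we then have
$$\Omega_{\rm DM}h^2\ge6.3\times10^7\,\frac{m_\chi}{\rm GeV}\,\frac{g_{\rm DM}}{g_\star}\,\frac{(1+x)e^{-x}}{(1+\alpha)^{3/4}}\,.\tag{2.2}$$
For $m_\chi\ge100$ GeV and $g_{\rm DM}/g_\star\ge1/15$, the condition $\Omega_{\rm DM}h^2\le0.12$ implies
$$(1+x)e^{-x}\le2.9\times10^{-10}\,(1+\alpha)^{3/4}\,.\tag{2.3}$$
Any additional source of DM only tightens this condition.

## 3 Bubble nucleation

In this section all quantities are in units of the temperature.

### 3.1 Thermal potential

The effective potential is $V=V_0(\eta)+F(\eta)$, where $V_0$ is the zero-temperature part and $V_0(0)=F(0)=0$. Each degree of freedom with mass $z=y_i\eta$ contributes to $F$ a term
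$$F_i=p_i-\frac{z^2}{2\pi^2}\sum_{j\ge1}\frac{(\pm1)^{j+1}}{j^2}K_2(jz)\,.\tag{3.1}$$
Bosons take the upper sign and $p_i=\pi^2/90$. Fermions take the lower sign and $p_i=7\pi^2/720$. We define $p=\sum_ip_i$ and
$$\Pi(\eta)=\frac{F'}{\eta}\,,\qquad\Pi_0=\Pi(0)\,,\qquad\Sigma=\Pi_0-\Pi\,,\qquad G=F-\tfrac12\eta F'\,.$$
Thus $\Pi_0$ is the thermal mass squared of the scalar. With $n(E)=1/(e^E\mp1)$,
$$\Pi=\sum_i\frac{y_i^2}{2\pi^2}\int_{y_i\eta}^\infty dE\,\sqrt{E^2-y_i^2\eta^2}\;n(E)\,.$$
Differentiating gives
$$\Sigma'=\sum_i\frac{y_i^4\eta}{2\pi^2}\int_0^\infty dt\;n(y_i\eta\cosh t)\,,\qquad G'=\tfrac12\eta^2\Sigma'\,.\tag{3.2}$$

We need three properties of these functions.

*i) $F$ is increasing, and is concave as a function of $\eta^2$.* This follows from $\Pi>0$ and $\Sigma'>0$.

*ii) $\Sigma^3/G^2$ is decreasing.* By Eq. (3.2), $\Sigma'/\eta$ decreases, so $\Sigma$ is concave in $\eta^2$. Hence $G=\frac12\int\eta^2d\Sigma\le\frac14\eta^2\Sigma$. The logarithmic derivative of $\Sigma^3/G^2$ is $\Sigma'(3/\Sigma-\eta^2/G)$, which is therefore negative.

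*iii) For a single degree of freedom, $\eta^2\Sigma/G$ is increasing.* For both statistics, $\ln n$ is a decreasing concave function of $\ln E$. Since $\ln\eta+\ln\cosh t$ is convex in $(\ln\eta,t)$, the integrand in Eq. (3.2) is log-concave in these two variables. Integrating over one variable preserves log-concavity [15], so $\Sigma'$ is log-concave in $\ln\eta$. For $\eta_b>\eta_a$, the ratio $\Sigma'(s\eta_b)/\Sigma'(s\eta_a)$ then decreases with $s$. The mean of $s^2$ on $0<s<1$ with weight $\Sigma'(s\eta)$ therefore decreases with $\eta$. This mean equals $2G/(\eta^2\Sigma)$.

The values used later are collected in Table 1.

**Table 1.** Thermal functions per degree of freedom, for bosons (B) and fermions (F).

| $z$ | $F_B$ | $\Sigma_B/y^2$ | $G_B$ | $F_F$ | $\Sigma_F/y^2$ | $G_F$ |
|---|---|---|---|---|---|---|
| 1/4 | 0.002240 | 0.01685 | 0.0001628 | | | |
| 1 | 0.02372 | 0.04840 | 0.006253 | 0.01655 | 0.01416 | 0.002802 |
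| 2 | 0.05732 | 0.06848 | 0.02761 | 0.04538 | 0.02809 | 0.01822 |
| 3 | 0.08142 | 0.07713 | 0.05349 | 0.06810 | 0.03566 | 0.04108 |
| $\infty$ | 0.10966 | 1/12 | 0.10966 | 0.09595 | 1/24 | 0.09595 |

### 3.2 Critical bubble

Let $S=S_3/T$ be the action of the critical bubble, and let $\int$ denote an integral over space. The bubble of least action is radial and monotonic, and its action is [16]
$$S=\min_{\eta:\ \int V<0}\ \frac{\left(\int|\nabla\eta|^2\right)^{3/2}}{\left(-54\int V\right)^{1/2}}\,.\tag{3.3}$$
In particular, raising the potential cannot lower $S$. Stationarity under rescalings of the coordinates and of the field gives
$$\int|\nabla\eta|^2=3S\,,\qquad\int\eta V'=-3S\,,\qquad\int\left(V-\tfrac12\eta V'\right)=S\,.\tag{3.4}$$

We compare $V$ with the potential
$$U=\min\left\{\tfrac12\kappa^2\eta^2,\ c-\tfrac12k^2\eta^2\right\},$$
whose kink may be regarded as the limit of a rounded one. Piecewise quadratic potentials are known to be solvable; see for example Ref. [17].

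The bubble of $U$ is proportional to $\sin(kr)/r$ for $r<R$, and to $e^{-\kappa r}/r$ for $r>R$. Matching the slopes gives $k\cot kR=-\kappa$. A positive solution therefore has
$$\theta\equiv kR\in(\pi/2,\pi)\,,\qquad k=M\sin\theta\,,\qquad\kappa=M|\cos\theta|\,,\qquad M^2\equiv k^2+\kappa^2\,.$$
The position of the kink fixes the normalization, so the solution is unique. The combination $U-\frac12\eta U'$ equals $c$ for $r<R$ and vanishes outside. Equation (3.4) then gives
$$S_U=\frac{4\pi c}{3M^3}\left(\frac{\theta}{\sin\theta}\right)^3,\tag{3.5}$$
which increases with $\theta$. Let $\Theta(M^2,c)$ be the angle at which $S_U=S$:
$$\frac{\Theta}{\sin\Theta}=M\left(\frac{3S}{4\pi c}\right)^{1/3}.\tag{3.6}$$
If the right side is less than $\pi/2$, we set $\Theta=\pi/2$.

### 3.3 Bounds on the mass term

Choose any field value $\eta_1$. A subscript 1 denotes a function evaluated there.

The first bound holds for arbitrary $V_0$. The bubble takes values in $0<\eta\le v_\eta$, and on this range we define
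$$\mu_\star^2=\sup\left(-2V_0/\eta^2\right).$$
By property *i)*, $F\ge\min\{\frac12M^2\eta^2,F_1\}$ with $M^2=2F_1/\eta_1^2$. If $\mu_\star^2<M^2$, then $V\ge U$ with $k=\mu_\star$ and $c=F_1$. Hence $S\ge S_U$, so that $\theta\le\Theta$ and
$$\mu_\star^2\ge\mu_-^2\equiv\frac{2F_1}{\eta_1^2}\,\sin^2\Theta\!\left(\frac{2F_1}{\eta_1^2},F_1\right).\tag{3.7}$$
If $\mu_\star^2\ge M^2$, this holds trivially.

For the second bound, and for the rest of this section, we assume
$$V_0=-\tfrac12\mu^2\eta^2-N(\eta)\,,\qquad\eta N'\ge3N\ge0\,,\tag{3.8}$$
where $\mu^2$ may have either sign. The condition is needed only at the field values reached by the bubbles of $V$ and $U$. It allows $N=0$, negative cubic and quartic terms in $V_0$, the Coleman–Weinberg potential at $\eta\ll v_\eta$, and any sum of these.

The curvature of $V$ in the false vacuum is $\kappa^2=\Pi_0-\mu^2>0$. A concave function lies below its tangents, so
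$$F\le\min\left\{\tfrac12\Pi_0\eta^2,\ G_1+\tfrac12\Pi(\eta_1)\eta^2\right\}.$$
If $\kappa^2<\Sigma_1$, then $V\le U$ with $M^2=\Sigma_1$ and $c=G_1$. Hence $S\le S_U$, so that $\theta\ge\Theta$ and
$$\kappa^2\ge\kappa_-^2\equiv\Sigma_1\cos^2\Theta(\Sigma_1,G_1)\,.\tag{3.9}$$
The case $\kappa^2\ge\Sigma_1$ is again trivial. Equation (3.9) says that bubbles form a finite interval before the barrier disappears.

### 3.4 Duration of the transition

In units of $T$, the function $F$ does not depend on the temperature, which enters only through $T^{-4}V_0(T\eta)$. The action is stationary with respect to the profile, so
$$\frac\beta H=T\frac{dS}{dT}=\int\left(\eta V_0'-4V_0\right)=\mu^2\!\int\eta^2+\int\left(4N-\eta N'\right).\tag{3.10}$$
We must therefore bound $\int\eta^2$ from above.

Define $W=\int(\frac12\eta N'-N)$. Condition (3.8) implies
$$W\ge0\,,\qquad\int\eta N'\le6W\,,\qquad\int(4N-\eta N')\le2W\,.$$
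The last two identities in Eq. (3.4) become
$$\kappa^2\!\int\eta^2=\int\Sigma\eta^2+\int\eta N'-3S\,,\qquad\int G=S-W\,.\tag{3.11}$$
Since $G\ge0$, we have $W\le S$.

To bound $\int\Sigma\eta^2$, choose a second field value $\eta_2$ and a number $A$ such that $\Sigma\eta^2\le AG$ for $\eta\le\eta_2$. By property *iii)*, we may take $A$ to be the largest value of $\eta_2^2\Sigma_i/G_i$ among the individual species at $\eta_2$.

For $\eta>\eta_2$ we use the arithmetic–geometric mean inequality $X\le A+4X^3/(27A^2)$, with $X=\Sigma\eta^2/G$. Together with property *ii)*, this gives for all $\eta$
$$\Sigma\eta^2\le AG+\frac{4\Sigma_2^3}{27A^2G_2^2}\,\eta^6\,.$$

The last term is controlled by the sharp Sobolev inequality [18],
$$\int\eta^6\le\frac{16}{27\pi^4}\left(\int|\nabla\eta|^2\right)^3=\frac{16S^3}{\pi^4}\,.$$
(An inequality of the same type bounds the bounce action from below in Ref. [19].) Substituting into Eq. (3.11), we find
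$$\kappa^2\!\int\eta^2\le A(S-W)+6W+(C-3)S\,,\qquad C\equiv\frac{64\,S^2\,\Sigma_2^3}{27\pi^4A^2G_2^2}\,.$$

By Eq. (3.9), $\mu^2/\kappa^2\le\varrho\equiv\Pi_0/\kappa_-^2-1$. Equation (3.10) now gives
$$\frac\beta H\le\varrho\left[A(S-W)+6W+(C-3)S\right]+2W\,.$$
The right side is linear in $W$, so it is largest at $W=0$ or at $W=S$. We conclude that
$$\boxed{\ \frac\beta H\le\mathcal B\equiv S\,\max\left\{\varrho\,(A+C-3),\ \ \varrho\,(C+3)+2\right\}.\ }\tag{3.12}$$

No parameter of $V_0$ appears in $\mathcal B$, and every choice of $\eta_1$ and $\eta_2$ gives a valid bound. For $\mu^2\le0$, Eq. (3.10) gives the stronger result $\beta/H\le2S$. For $N=0$ there is also a lower bound, which follows from Eqs. (3.4) and (3.10):
$$\frac\beta H=3S+\int\Pi\eta^2>3S\,.\tag{3.13}$$

The bound (3.12) is nearly attained at weak coupling. Take $N=0$, bosonic $\chi$ and $y\to0$, so that $V\simeq\frac12\kappa^2\eta^2-\xi\eta^3$ with $\xi\propto y^3$. One can then arrange $A\to6$ and $C\to0$, and the estimate of $\kappa^2\int\eta^2$ becomes an equality. The only remaining loss is in Eq. (3.9). The best $\eta_1$ gives $S\le7.57\,\kappa^3/\xi^2$, while the exact coefficient is 4.85 [20]. In this limit $\mathcal B$ exceeds the true $\beta/H$ by the factor $(7.57/4.85)^{2/3}\simeq1.35$, and both scale as $y^{-2}$.

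## 4 Bubble wall velocity

We now restore the temperature, keeping $\mu_-$ dimensionless. We measure the flatness of the potential by
$$K\equiv\frac{v_\eta^2}{\Delta V}\ \sup_{0<\eta\le v_\eta}\left(-\frac{V_0}{\eta^2}\right)\ge1\,.$$
This is large when $V_0$ drops quickly near the origin and then levels off. It is convenient to define
$$x_{\max}^2\equiv\frac{4Kp\,y^2}{\mu_-^2}\,,\qquad d\equiv\frac{90\,p}{\pi^2g_\star}\,,\tag{4.1}$$
where $d$ is the fraction of the radiation that becomes massive. Equation (3.7) can then be written as
$$\Delta V\ge\frac{2p\,T_n^2m_\chi^2}{x_{\max}^2}\,,\qquad\text{or}\qquad\alpha\ge\frac{2d}{3x_{\max}^2}\left(\frac{m_\chi}{T_n}\right)^2.\tag{4.2}$$
This inequality does not involve the dynamics of the wall. It remains valid if further particles couple to $\eta$, because they only raise $F$.

From here on, the particles that couple appreciably to $\eta$ are the DM states, with a common coupling $y$. Their pressure on the wall is largest when all of them are reflected, and then equals $p\,T_+^4\gamma_+^2(1+v_+)^3$ [2]. At the terminal velocity the pressure balances $\Delta V$. Using the definition of $x$,
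$$\Delta V\le p\,(1+v_+)\,\frac{T_+^2m_\chi^2}{x^2}=p\,(1-v_+)\,\frac{m_\chi^4}{x^4}\,.\tag{4.3}$$

For a detonation $T_+=T_n$, and the first form of Eq. (4.3) combines with Eq. (4.2) to give
$$x\le x_{\max}\,.\tag{4.4}$$
For any mode of expansion, the second form gives $(m_\chi/T_n)^2\ge2x^4/x_{\max}^2$. Inserting this in Eq. (4.2),
$$\alpha\ge\frac{4d}{3}\left(\frac{x}{x_{\max}}\right)^4.\tag{4.5}$$
If there is no terminal velocity, $x\to0$ and both inequalities hold trivially.

The origin of these bounds is simple. A potential that falls steeply enough to nucleate bubbles, and keeps falling out to $v_\eta\gg T_n$, releases a large energy. This either drives the wall too fast to filter or strongly heats the plasma ahead of it.

## 5 Gravitational wave production

For $\alpha\gg1$, bubble collisions and relativistic fluid shells give approximately the same spectrum [21]. We use the template of the LISA Cosmology Working Group [22],
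$$\Omega_{\rm GW}h^2=8.2\times10^{-7}\left(\frac{100}{g_\star}\right)^{1/3}\left(\frac{\alpha}{1+\alpha}\right)^2\left(\frac H\beta\right)^2\sigma\!\left(\frac f{f_p}\right),\qquad\sigma(u)=\frac1{\cosh^4(0.6\ln u)}\,.\tag{5.1}$$
In terms of the reheating temperature $T_{\rm rh}$, the peak frequency is
$$f_p=1.8\times10^{-8}\,{\rm Hz}\ \frac\beta H\,\frac{T_{\rm rh}}{\rm GeV}\left(\frac{g_\star}{100}\right)^{1/6}.\tag{5.2}$$

Let $\Omega_0$ and $f_0$ be the peak amplitude and frequency for $\beta/H=\mathcal B$ and the smallest allowed $\alpha$. The true peak is at least as high as $\Omega_0$, but it may lie at a lower frequency. We therefore also need a bound at fixed frequency.

Write $\beta/H=\mathcal B/r$ and $u=f/f_0\le1$. The true spectrum divided by $\Omega_0\,\sigma(u)$ is at least $r^2\sigma(ru)/\sigma(u)$. Because $\ln\sigma$ is concave in $\ln u$, this ratio decreases with $u$, so it is at least $r^2\sigma(r)$. The logarithm of $r^2\sigma(r)$ is concave in $\ln r$, vanishes at $r=1$, and is positive at $r=1000$. Hence
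$$\boxed{\ \Omega_{\rm GW}(f)\ge\Omega_0\,\sigma(f/f_0)\quad\text{for all }f\le f_0\,,\ }\tag{5.3}$$
provided $\beta/H\ge\mathcal B/1000$. For the cases below, this proviso excludes only transitions with $\beta/H<9$, whose peaks are a million times higher than $\Omega_0$.

## 6 Models

We consider two DM candidates.

- The three vector bosons of a broken $SU(2)_X$ have nine states, with $y=g_X/2$ and $\Pi_0=3y^2/4$.
- A Dirac supermultiplet has four bosonic and four fermionic states, with $\Pi_0=y^2/2$.

We take $S=140$, the customary value near the electroweak scale, and $g_\star=120$. In both cases $d\ge1/16$ and $g_{\rm DM}/g_\star\ge1/15$.

### 6.1 Renormalizable Model

We assume that the symmetry which keeps $\chi$ massless at $\eta=0$ forbids odd powers of $\eta$. When all the masses in the loop are proportional to $\eta$, the general renormalizable one-loop potential with a minimum at $v_\eta$ is
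$$V_0=-\frac12\mu^2\eta^2+\frac{\mu^2\eta^4}{4v_\eta^2}-b\,\eta^4\left(L+\frac12\right),\qquad L=\ln\frac{v_\eta^2}{\eta^2}\,.\tag{6.1}$$
Stability requires $b\ge0$. The vector triplet gives $b=9y^4/64\pi^2$, and the supermultiplet gives $b=0$. This family contains the zero-temperature potentials of both models in Ref. [4], which correspond to $b=0$ and to $\mu=0$.

The depth of the potential is $\Delta V=\mu^2v_\eta^2/4+bv_\eta^4/2$. For $b>0$, let $\delta=1+\mu^2/(2bv_\eta^2)$, which is positive because $\Delta V$ is. The function $-V_0/\eta^2$ has its maximum at $L=\delta/2$, and
$$K=\frac2\delta\left(\delta-1+e^{-\delta/2}\right)<2\,.\tag{6.2}$$
For $b=0$ one finds $K=2$. Table 2 lists $x_{\max}$ for $K=2$. It is at most 6 in every row.

**Table 2.** Bounds for the Renormalizable Model, with $z_{1,2}=y\eta_{1,2}$. The entries follow from Table 1 and Eqs. (3.7), (3.9), (3.12), (4.1) and (5.1). They are rounded in the conservative direction. The last column uses $\alpha>15$.

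| DM | $y$ | $z_1$ | $z_2$ | $\mu_-^2/y^2$ | $x_{\max}$ | $\kappa_-^2/y^2$ | $A$ | $C$ | $\mathcal B$ | $\Omega_0h^2$ |
|---|---|---|---|---|---|---|---|---|---|---|
| vector | 1 | 2 | 3 | 0.228 | 5.9 | 0.382 | 12.98 | 4.09 | 1900 | $1.8\times10^{-13}$ |
| vector | 1/2 | 1 | 2 | 0.415 | 4.4 | 0.157 | 9.93 | 0.29 | 3900 | $4.4\times10^{-14}$ |
| vector | 1/4 | 1/4 | 1 | 0.493 | 4.1 | 0.0542 | 7.75 | 0.06 | 8700 | $8.9\times10^{-15}$ |
| supermultiplet | 1 | 2 | 3 | 0.187 | 6.0 | 0.207 | 12.98 | 1.82 | 2400 | $1.1\times10^{-13}$ |
| supermultiplet | 1/2 | 1 | 2 | 0.318 | 4.6 | 0.0639 | 9.93 | 0.13 | 6800 | $1.4\times10^{-14}$ |

#### 6.1.1 Dark matter abundance

Let $m_\chi\ge100$ GeV, and suppose that $\alpha\le15$. Equation (2.3) then requires $x>23$. But Eq. (4.5) now gives $\alpha>\frac1{12}(23/6)^4>17$, which is a contradiction. Therefore
$$\alpha>15\tag{6.3}$$
for every mode of expansion. For a detonation $x\le6$, and Eq. (2.3) gives $\alpha>2\times10^{10}$. The abundance must then be set mainly by dilution.

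A large Yukawa coupling does not rescue filtering by detonations. For a Dirac fermion with $y^2=4\pi$, the choice $z_1=3$ gives $\mu_-^2=0.257$. At fixed $z_1$, the ratio $\mu_-^2/y^2$ does not increase with $y$. Hence $x_{\max}<12.3$ for all $y^2\le4\pi$ and $K\le2$, whereas TeV-scale DM without dilution needs $x\simeq27$.

The filtering benchmarks of Ref. [4] have $\alpha\simeq0.1$ and $m_\chi/T_n\simeq76$. For a Dirac fermion with $d=0.032$, Eq. (4.2) instead requires $\alpha\gtrsim0.8$. The difference comes from the high-temperature expansion. At their point P1, the expansion places the thermal minimum at about 550 GeV, beyond the zero-temperature minimum at 246 GeV. This cannot happen with the full thermal function, which is increasing.

#### 6.1.2 Gravitational wave signals

It remains to check condition (3.8). For $\eta\le v_\eta$, the inequality $L-\frac32\ge-\sqrt e\,\eta^2/v_\eta^2$ gives
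$$N\ge-\frac{\mu^2\eta^4}{4v_\eta^2}\,,\qquad\eta N'-3N\ge-\frac{\mu^2\eta^4}{4v_\eta^2}-\frac{\sqrt e\,b\,\eta^6}{v_\eta^2}\,.$$
The condition therefore holds up to terms of relative order $T_n^2/v_\eta^2$.

The integrals of these terms are controlled by the Sobolev inequality and by $\int\eta^4\le(\int\eta^2\int\eta^6)^{1/2}$. Equations (2.3), (4.3) and (6.3), none of which uses condition (3.8), imply $m_\chi\gtrsim100\,T_n$. For the couplings in Table 2, each term then integrates to less than one percent of $S$, and we neglect them.

Equation (3.12) now gives the values of $\mathcal B$ and $\Omega_0$ in Table 2. They hold for all $\mu^2$ and $v_\eta$ compatible with the relic abundance.

For $y=1$, the floor peaks at $f_0\simeq0.04\,{\rm Hz}\times(T_{\rm rh}/{\rm TeV})$. Ignoring foregrounds, BBO and DECIGO are projected to reach $\Omega_{\rm GW}h^2\sim10^{-16}$ or better at a few tenths of a hertz [23]. The floor (5.3) exceeds this for $T_{\rm rh}$ between about 3 and 200 TeV, by up to three orders of magnitude. For $T_{\rm rh}\sim100$ GeV it is close to the sensitivity of LISA.

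Table 2 uses unscreened one-loop functions. Debye masses replace $y_i^2\eta^2$ by $y_i^2\eta^2+c_iT^2$. This preserves properties *i)* and *ii)*, so Eq. (3.12) still holds with $A$ taken from its definition, but the numbers change. To gauge the effect, keep only the quadratic term of the three longitudinal vector modes. In the first row, $\kappa_-^2$ falls to 0.238 and $C$ to 2.73. The bound $\mathcal B$ doubles, and the floor drops by a factor of four.

### 6.2 Plateau Model

By Eq. (4.4), a detonation with $x\simeq27$ requires $K\gtrsim40$ at $y=1$. Chway et al. suggested that a supersymmetric axion potential could be flat enough [2]. A tree-level example is provided by the O'Raifeartaigh-type superpotential
$$\mathcal W=X(\lambda\Phi Y-\Lambda^2)+M_1YZ_1+M_2\Phi Z_2+\sqrt2\,y\,\Phi Q\bar Q\,,\qquad|\Phi|=\eta/\sqrt2\,,$$
in which $Q$ and $\bar Q$ form the DM supermultiplet.

At $X=Z_{1,2}=Q=\bar Q=0$, the scalar potential is $|\lambda\Phi Y-\Lambda^2|^2+M_1^2|Y|^2+M_2^2|\Phi|^2$. For $M_1\gg T_n$ we can eliminate $Y$ and obtain
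$$V_0=\Lambda^4\left(\epsilon^2w-\frac w{1+w}\right),\qquad w=\frac{\lambda^2\eta^2}{2M_1^2}\,,\qquad\epsilon=\frac{M_1M_2}{\lambda\Lambda^2}<1\,.\tag{6.4}$$
The $F$-term of $\Phi$ vanishes along this valley. The DM multiplet is therefore degenerate and generates no one-loop potential at zero temperature. Loops of the other fields are suppressed by $\lambda^2$, which we take to be small.

The minimum lies at $1+w=1/\epsilon$, so that
$$\Delta V=(1-\epsilon)^2\Lambda^4\,,\qquad K=1+\frac1\epsilon\,.$$
Near the origin, $N\simeq-\mu^4\eta^4/(4\Lambda^4)$, whose effect on the critical bubble is of order $1/\alpha$. For $\alpha\gg1$, Eqs. (3.12) and (3.13) therefore both apply. For $y=1$,
$$420<\frac\beta H<2400\,,\qquad1.3\times10^{-13}<\Omega_{\rm GW}^{\rm peak}h^2<4.4\times10^{-12}\,.\tag{6.5}$$

For $x\gg1$ nearly all the DM is reflected, and Eq. (4.3) becomes an equality. It gives $\gamma_w^2\simeq3\alpha/(8d)=6\alpha$. This exceeds the Chapman–Jouguet value $\frac32(2+\sqrt3)\alpha\simeq5.6\alpha$, so a detonation exists [24]. The filtering exponent is $x^2\simeq4Kpy^2T_n^2/\mu^2$, and Table 2 gives $0.187<\mu^2/T_n^2<0.293$. The parameters $\mu$, $\Lambda$ and $\epsilon$ can thus be used to set $T_n$, $\alpha$ and $x$ independently.

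As an example, take $\alpha=100$ and $T_{\rm rh}=200$ GeV. For such a fast detonation Eq. (2.2) is nearly an equality, and the measured abundance requires $x\simeq28.7$. This corresponds to $m_\chi\simeq90$ TeV and $K$ between about 47 and 73. The GW peak lies between 1.6 and 9 mHz, in the LISA band.

This example shows that the flatness condition can be met, but it is not a complete model. We have not constructed its coupling to the standard model. Nor have we computed how much of the DM in flight ahead of the walls survives their collision, which could change the quoted mass. Such a contribution would only strengthen the bounds of section 6.1.

## 7 Summary

We have shown that sudden DM freeze-out implies a minimum GW signal across a whole family of potentials. The duration of the FOPT obeys Eq. (3.12), which involves only the bounce action and the particles that become massive. For bosons at weak coupling, this bound is within a factor 1.35 of the best possible.

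For stable, symmetric, renormalizable potentials and the DM candidates in Table 2, the relic abundance forces $\alpha>15$. The GW spectrum then lies above the floor (5.3), whose height is about $10^{-14}$ to $10^{-13}$ for couplings between 1/4 and 1. A null result at BBO or DECIGO would therefore exclude this family over a range of couplings and reheating temperatures.

Filtering by a detonation requires a much flatter potential. In the Plateau Model, which has one, the peak amplitude is fixed to within a factor of about thirty.

The floor falls as $y^4$ at very weak coupling. It does not apply to transitions triggered by QCD or followed by a long matter-dominated era, both of which occur among the benchmarks of Ref. [4]. Its numerical value carries the uncertainties of the one-loop potential and of the GW template.
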